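# A short proof of Manolescu's theorem on the non-local ideal

Claude

*Autonomous unpublished manuscript*

**Abstract.** Manolescu compared the untwisted cube of resolutions for knot Floer homology with the HOMFLY-PT complex by means of three ideals: the linear ideal $L$, the quadratic ideal $Q$ and the non-local ideal $N$. He proved that $L+N=L+Q$, which is the degree-zero case of his conjectured isomorphism of Tor groups. We prove this in a few lines, by multiplying the local relations and cancelling a monic polynomial. The proof works over $\mathbb Z$ and needs no braid position, planarity or connectedness. In a separate supplement we shorten his description of the HOMFLY-PT complex by Tor groups, and we show that the natural comparison map is injective in every degree.

## 1. The theorem

In this paper a *graph* is a finite directed graph, with vertex set $V$ and edge set $E$, in which every vertex is of one of two kinds:

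- *two-valent*, with one incoming and one outgoing edge;
- *four-valent*, with two incoming and two outgoing edges.

Loops and multiple edges are allowed. So are *exterior* edges, which lack an initial or a terminal vertex. Their loose ends are not vertices. The complete resolutions, partial braid graphs and total braid graphs of [M] are all graphs in this sense.

For $W\subseteq V$, let $\operatorname{out}(W)$ be the set of edges starting in $W$, and $\operatorname{in}(W)$ the set of edges ending in $W$. Put
$$
\operatorname{Int}(W)=\operatorname{out}(W)\cap\operatorname{in}(W),
$$
$$
\operatorname{Out}(W)=\operatorname{out}(W)\setminus\operatorname{Int}(W),\qquad
\operatorname{In}(W)=\operatorname{in}(W)\setminus\operatorname{Int}(W).
$$
In the ring $R=\mathbb Z[U_e: e\in E]$ define
$$
\ell_v=\sum_{e\in \operatorname{out}(v)}U_e-\sum_{e\in \operatorname{in}(v)}U_e,\qquad
q_v=\prod_{e\in \operatorname{out}(v)}U_e-\prod_{e\in \operatorname{in}(v)}U_e,
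$$
$$
n_W=\prod_{e\in \operatorname{Out}(W)}U_e-\prod_{e\in \operatorname{In}(W)}U_e .
$$
The three ideals are
$$
L=(\ell_v: v\text{ four-valent}),\qquad Q=(q_v: v\in V),\qquad N=(n_W: W\subseteq V).
$$

The groups $\operatorname{Tor}^R_*(R/L,R/N)$ arise in the untwisted version of the Ozsváth–Szabó cube of resolutions [OS], [M, Theorem 1.1]. The groups $\operatorname{Tor}^R_*(R/L,R/Q)$ arise in the HOMFLY-PT complex of Khovanov and Rozansky [KR]. Manolescu conjectured that they are isomorphic for connected partial braid graphs with an exterior edge [M, Conjecture 1.4]. His main result, announced in the abstract of [M], is the degree-zero case [M, Theorem 1.5]. It is the following statement for connected partial braid graphs.

**Theorem 1.** *For every graph, $L+N=L+Q$. Consequently*
$$
\operatorname{Tor}^R_0(R/L,R/N)=R/(L+N)=R/(L+Q)=\operatorname{Tor}^R_0(R/L,R/Q).
$$

### Previous work

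Manolescu's proof [M, §5.5] is the simplest that I know of in the literature. It passes to connected sub-braid graphs and removes the two-valent vertices. It then slices the diagram into horizontal strips and extends the exterior edges by auxiliary arcs. Finally, it verifies an explicit formula for $n_W$ by a telescoping sum and two lemmas on elementary and complete symmetric polynomials.

Gilmore [G, Corollary 1.2] used Gröbner bases to show that, for closed braid graphs with the outermost strand cut and over a field, $N$ is the ideal quotient of $Q$ by a product of edge variables. Dowlin [D1] proved that, for complete resolutions, the two homologies are isomorphic as bigraded $\mathbb Q$-vector spaces. His proof uses a basepoint filtration and $\mathfrak{sl}_n$-type differentials, and his isomorphism is not canonical.

### What is new

The main contribution is the proof of Theorem 1 in §2. It uses none of Manolescu's reductions, diagrams or symmetric-function identities, and it quotes no earlier result. It applies to every graph as defined above.

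Encoding symmetric functions as the coefficients of $\prod(z+U_e)$ is classical. The point is that the internal edges of $W$ then contribute a *monic* common factor, which can be cancelled over any ring.

Sections 3 and 4 are supplements and are not needed for Theorem 1. I do not reprove the Ozsváth–Szabó spectral sequence, and I do not claim the conjectured isomorphism in positive degrees.

## 2. Proof of Theorem 1

Since $q_v=n_{\{v\}}\prod_{e\in\operatorname{Int}(\{v\})}U_e$, we have $Q\subseteq N$. It remains to show that each $n_W$ vanishes in $A=R/(L+Q)$.

For $F\subseteq E$, let $P_F=\prod_{e\in F}(z+U_e)\in A[z]$. The difference $P_{\operatorname{out}(v)}-P_{\operatorname{in}(v)}$ equals $z\ell_v+q_v$ if $v$ is four-valent, and $q_v$ if $v$ is two-valent. Hence $P_{\operatorname{out}(v)}=P_{\operatorname{in}(v)}$ for every $v$. Multiplying over $v\in W$ gives
$$
P_{\operatorname{Out}(W)}\,P_{\operatorname{Int}(W)}=P_{\operatorname{In}(W)}\,P_{\operatorname{Int}(W)} .
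$$
A monic polynomial is not a zero divisor, because multiplication by it preserves leading coefficients. Therefore $P_{\operatorname{Out}(W)}=P_{\operatorname{In}(W)}$. Setting $z=0$ gives $n_W=0$ in $A$. ∎

## 3. Remarks on the proof

**(a) Other coefficients and other valences.** Comparing all coefficients of $z$ shows that every elementary symmetric polynomial takes the same value on $\operatorname{Out}(W)$ and $\operatorname{In}(W)$ modulo $L+Q$. The argument also works for vertices with $k$ incoming and $k$ outgoing edges, for any $k$. One replaces $L+Q$ by the ideal generated by the coefficients of all the differences $P_{\operatorname{out}(v)}-P_{\operatorname{in}(v)}$.

**(b) Disconnected resolutions.** Call a connected component *closed* if it has no exterior edge. For a disconnected complete resolution, [M] chooses one *special* two-valent vertex $s$ in each closed component $C$ and omits $q_s$ from the generators of $Q$. Every edge of $C$ starts and ends in $C$, so $\sum_{v\in C}\ell_v=0$. Since $\ell_v=q_v$ at two-valent vertices, this reads
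$$
\sum_{v\in C\ \text{four-valent}}\ell_v\;+\sum_{v\in C\ \text{two-valent}}q_v=0. \tag{1}
$$
Thus omitting $q_s$ does not change $L+Q$, and Theorem 1 holds with that convention too.

**(c) An explicit formula.** Like Manolescu's proof, ours expresses $n_W$ in terms of the local generators. Regard the $P_F$ as elements of $R[z]$, write $W=\{v_1,\dots,v_m\}$, and put
$$
T_j=\prod_{i<j}P_{\operatorname{out}(v_i)}\prod_{i>j}P_{\operatorname{in}(v_i)}.
$$
Then
$$
P_{\operatorname{Int}(W)}\bigl(P_{\operatorname{Out}(W)}-P_{\operatorname{In}(W)}\bigr)=\sum_j\bigl(P_{\operatorname{out}(v_j)}-P_{\operatorname{in}(v_j)}\bigr)T_j .
$$
For $f\in R[z]$, let $\lambda(f)$ be the constant term of the quotient when $f$ is divided, with remainder, by $P_{\operatorname{Int}(W)}$. The map $\lambda$ is $R$-linear, and applying it gives
$$
n_W=\sum_j \lambda(T_j)\,q_{v_j}+\sum_{v_j\ \text{four-valent}}\lambda(zT_j)\,\ell_{v_j}.
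$$
This also explains why complete symmetric polynomials appear in [M]. Up to sign, they are the coefficients that occur when one divides by a product $\prod(z+U_e)$. The proof in §2 never has to carry out the division.

## 4. Supplement: the higher Tor groups

Write $K(f_1,\dots,f_m)$ for the Koszul complex over $R$. Up to isomorphism, it is unchanged by an invertible $R$-linear transformation of the sequence $f_1,\dots,f_m$.

The following lemma replaces both the case-by-case induction of [M, Lemma 3.2] and the regularity of the linear relations, for which [M] refers to [R]. It uses the standard method of passing to leading terms.

**Lemma 2.** *Suppose that $X\subseteq V$ omits at least one vertex from each closed component. Then $K(\ell_v:v\in X)$ and $K(q_v:v\in X)$ have no homology in positive degrees.*

*Proof.* Let $W\subseteq X$ be nonempty. The sets $\operatorname{Out}(W)$ and $\operatorname{In}(W)$ have the same size. If both were empty, $W$ would be the vertex set of a union of closed components, which is excluded. So $\operatorname{Out}(W)\neq\emptyset$.

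By removing one vertex at a time, we can therefore list $X=\{v_1,\dots,v_m\}$ and choose edges $a_j$ such that $a_j$ starts at $v_j$ and does not end in $\{v_j,\dots,v_m\}$. Give $U_{a_j}$ weight $3^{m-j}$, and give all other variables weight $0$.

An edge entering $v_j$ is none of $a_1,\dots,a_j$, so its weight is at most one third of that of $a_j$. Hence the top-weight part of $\ell_{v_j}$ is $U_{a_j}$, and the top-weight part of $q_{v_j}$ is $\prod_{e\in\operatorname{out}(v_j)}U_e$. In either case we get nonconstant monomials in pairwise disjoint sets of variables. These form a regular sequence.

Filter the Koszul complex by weight, giving its $j$-th exterior generator weight $3^{m-j}$. The associated graded complex is the Koszul complex of these monomials, so it is exact in positive degrees. The weight of a nonzero cycle of positive degree can therefore be lowered by subtracting a boundary. By induction on the weight, the cycle is a boundary. ∎

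### The HOMFLY-PT complex

We recall the definitions from [M, §§1, 3]. View a decorated braid projection $\mathcal K$ of a knot as a connected graph whose vertices are the crossings. Its distinguished edge is cut into two exterior edges. At a crossing $p$, let $a,b$ be the outgoing edges and $c,d$ the incoming edges, with $a,c$ on the left.

A *complete resolution* $S$ has the same edges as $\mathcal K$. Each crossing $p$ is either kept as a four-valent vertex or smoothed. Smoothing replaces $p$ by two-valent vertices $p',p''$ with $q_{p'}=U_a-U_c$ and $q_{p''}=U_b-U_d$. Put
$$
g_p=\begin{cases}(U_a-U_c)(U_a-U_d)&\text{if $p$ is kept},\\ U_a-U_c&\text{if $p$ is smoothed}.\end{cases}
$$
With $p$ ranging over all crossings of $\mathcal K$, the Khovanov–Rozansky complex of $S$ is
$$
\mathscr B_{\mathrm{KR}}(S)=K\bigl((g_p)_p\bigr)\otimes_R R/\bigl((\ell_p)_p\bigr).
$$

The two exterior edges lie in the same component of $S$, because each component has equally many incoming and outgoing exterior edges. All other components are closed. Let $V_S$ be the free $R$-module on the closed components, and choose a special two-valent vertex in each of them. Let $L_S$ be the linear ideal of $S$, and let $Q_S=(q_v: v\text{ a non-special vertex of }S)$.

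**Theorem 3** ([M, Theorem 1.2]). *There is an isomorphism of $R$-modules*
$$
H_*(\mathscr B_{\mathrm{KR}}(S))\cong\operatorname{Tor}^R_*(R/L_S,R/Q_S)\otimes_R\Lambda^*V_S .
$$

*Proof.* We use the same changes of generators as Manolescu. The saving is in Lemma 2.

By Lemma 2 for $\mathcal K$, the complex $K((\ell_p)_p)$ is a free resolution of $R/((\ell_p)_p)$. So $\mathscr B_{\mathrm{KR}}(S)$ has the same homology as $K((\ell_p,g_p)_p)$. We change this sequence in three ways.

- At a kept crossing, $g_p=U_a\ell_p-q_p$. Replace $(\ell_p,g_p)$ by $(\ell_p,q_p)$.
- At a smoothed crossing, $(\ell_p,g_p)=(q_{p'}+q_{p''},\,q_{p'})$. Replace this pair by $(q_{p'},q_{p''})$.
- For each special vertex $s$, use (1) to replace $q_s$ by $0$.

The resulting complex is
$$
K(\ell_v: v\text{ four-valent in }S)\otimes_R K(q_v: v\text{ non-special})\otimes_R\Lambda^*V_S,
$$
with zero differential on the last factor. By Lemma 2 for $S$, the first two factors are free resolutions of $R/L_S$ and $R/Q_S$. ∎

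### The comparison map

We return to the ideals $L,Q,N$ of §1. The inclusion $Q\subseteq N$ induces maps
$$
f_i:\operatorname{Tor}^R_i(R/L,R/Q)\longrightarrow \operatorname{Tor}^R_i(R/L,R/N).
$$
Theorem 1 says that $f_0$ is an isomorphism. Manolescu showed that $f_1$ need not be surjective [M, §5.2]. Injectivity, however, holds in all degrees.

**Theorem 4.** *Suppose that the graph has no closed component, and let $u=\prod_{e\in\operatorname{Int}(V)}U_e$. Then every $f_i$ is injective, and its cokernel is annihilated by $u$.*

*Proof.* Multiplying the congruences $\prod_{\operatorname{out}(v)}U_e\equiv\prod_{\operatorname{in}(v)}U_e \pmod Q$ over $v\in W$ gives $n_W\prod_{e\in\operatorname{Int}(W)}U_e\in Q$. Hence $u$ annihilates $N/Q$. By the long exact Tor sequence of
$$
0\to N/Q\to R/Q\to R/N\to 0,
$$
it also annihilates the kernel and the cokernel of $f_i$. So it suffices to show that each $U_e$ acts injectively on $\operatorname{Tor}^R_i(R/L,R/Q)$.

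By Lemma 2, this module is the $i$-th homology of the Koszul complex on the generators $\ell_v$ of $L$ and $q_v$ of $Q$. Fix an edge $e$ and write $R=D[U_e]$, where $D=\mathbb Z[U_f-U_e: f\ne e]$. Every $\ell_v$ lies in $D$, and so does $q_v$ when $v$ is two-valent. At a four-valent vertex with outgoing edges $a,b$ and incoming edges $c,d$, replace $q_v$ by
$$
q_v-U_e\ell_v=(U_a-U_e)(U_b-U_e)-(U_c-U_e)(U_d-U_e)\in D .
$$
The Koszul complex now has the form $C\otimes_D D[U_e]$ for a complex $C$ of $D$-modules. Its homology is $H_*(C)\otimes_D D[U_e]$, on which $U_e$ acts injectively. ∎

Passing to differences of edge variables is the standard way to relate middle and reduced HOMFLY-PT homology; compare [R]. The inclusion $uN\subseteq Q$ is a version of the easy direction of Gilmore's ideal-quotient formula [G]. Dowlin [D2] proved a related statement on the $E_2$ page over $\mathbb Z/2$: its $U$-torsion-free part is isomorphic to HOMFLY-PT homology.
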